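# A direct proof that tidy quadratic Gröbner bases give strongly Koszul algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** D'Alì proved that an ideal with a tidy revlex-universal Gröbner basis of quadrics defines a strongly Koszul algebra. We prove this from the definitions, by observing that multiplication by a variable sends a spanning set of monomials to a linearly independent one. The proof also identifies the exact condition that can replace tidiness. Finally, we give a short proof, valid over every field, that strongly Koszul algebras need not have a quadratic Gröbner basis in any coordinates.

## 1. Introduction

Let $k$ be a field, $X$ a finite set of variables, $S=k[X]$, and $I\subseteq (X)^2$ a homogeneous ideal. The algebra $S/I$ is *strongly Koszul with respect to the variables* if, for every $Y\subsetneq X$ and $x\in X\setminus Y$, there is a set $Z\subseteq X$ with
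$$(I+(Y)):x=I+(Z).$$
This is the Conca–De Negri–Rossi version [CDR] of a notion due to Herzog, Hibi and Restuccia [HHR].

A form is *tidy* if no variable divides two of its monomials. "Revlex" means degree reverse lexicographic. The main theorem of [D] is the following.

**Theorem 1** (D'Alì [D, Theorem B]). *Suppose that a set $G$ of tidy quadrics is a Gröbner basis of $I$ for every revlex order. Then $S/I$ is strongly Koszul with respect to the variables.*

### Previous proofs

The proof in [D] has three parts.

- The colon ideal is generated by linear forms modulo $I$. This is quoted from Ene, Herzog and Hibi [EHH, Theorem 1.1], who use Sturmfels's Gröbner basis for a colon ideal [S, Lemma 12.1].
- The colon ideal is generated by monomials modulo $I$. This is a separate induction on the terms of a normal form, using the revlex identities for sums and colons [HH, Lemma 4.3.7].
- The two statements are reconciled by extracting a minimal generating set.

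For binomials with coprime terms, the colon ideal had been computed in [EHH, Theorem 1.3(b)], using [HH, Lemma 4.3.7] and a rewriting argument on a least counterexample.

Berghofer, Nicklasson, Thompson and Westerbäck recently generalized that binomial result [BNTW, Theorem 3.9]. They construct a Gröbner basis of $I+(Y)$ using S-pairs, and then one of the colon ideal [BNTW, Lemmas 3.5 and 3.7]. These two lemmas do not require binomials, so they give a second route to Theorem 1.

### What is new

Our main contribution is the proof of Theorem 1 in Section 2. We take $Z$ to be the set of all variables in the colon ideal and check that one linear map is injective. This removes the separate theorems on linear and monomial generation, the passage to minimal generators, and all auxiliary Gröbner bases. The proof quotes no result.

The elementary observations in it have precedents. Step (2) is the part of the classical revlex lemma [HH, Lemma 4.3.7] that we need, and we prove it in place. Tidiness enters step (3) as it does in [D] and, for binomials, in [EHH]. Computing annihilators on standard monomials is familiar from the theory of Hodge algebras [DEP].

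Two complements follow, neither of which is needed for Theorem 1. Section 3 replaces tidiness by a necessary and sufficient condition. Section 4 gives a short proof of the existence result [D, Theorem D] and extends it to every field, including characteristic 2.

## 2. Proof of Theorem 1

We first recall the definitions. Given a monomial order, let $\operatorname{in}(f)$ be the largest monomial of $f\ne0$. A monomial is *standard* if it is not $\operatorname{in}(f)$ for any nonzero $f\in I$. A set $G\subseteq I$ is a *Gröbner basis* if every nonstandard monomial is divisible by $\operatorname{in}(g)$ for some $g\in G$.

In a revlex order, distinct monomials $u,v$ of equal degree satisfy $u<v$ when the smallest variable whose exponents differ has the larger exponent in $u$. In particular:

> $(*)$ If $W\subseteq X$ consists of the $|W|$ smallest variables, then in each degree the monomials in $(W)$ are smaller than the monomials outside $(W)$.

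**Proof of Theorem 1.** Fix $Y\subsetneq X$ and $x\in X\setminus Y$, and put
$$Z=\{z\in X : xz\in I+(Y)\}\supseteq Y.$$
The equality $(I+(Y)):x=I+(Z)$ says exactly that the map
$$\mu\colon S/(I+(Z))\longrightarrow S/(I+(Y)),\qquad f\longmapsto xf,$$
is injective. Choose a revlex order in which the variables of $Y$ are the smallest and $x$ comes next.

**(1)** *The standard monomials outside $(Z)$ span the source of $\mu$.*

Modulo $I$, a nonstandard monomial is a combination of smaller monomials. So the standard monomials span $S/I$, and those in $(Z)$ vanish in the source.

**(2)** *The standard monomials outside $(Y)$ are linearly independent in the target of $\mu$.*

A nontrivial relation, which we may take homogeneous, gives a form $f\in I\setminus(Y)$ whose monomials outside $(Y)$ are all standard. By $(*)$, $\operatorname{in}(f)$ is one of these, which is impossible.

**(3)** *If $m$ is a standard monomial outside $(Z)$, then $xm$ is a standard monomial outside $(Y)$.*

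We have $xm\notin(Y)$ because $Y\subseteq Z$ and $x\notin Y$. If $xm$ were nonstandard, some $\operatorname{in}(g)$ with $g\in G$ would divide $xm$ but not $m$. Since $g$ is a quadric, $\operatorname{in}(g)=xz$ for a variable $z$ dividing $m$ (possibly $z=x$). The other monomials of $g$ lie in $(Y,x)$ by $(*)$, and are not divisible by $x$ by tidiness, so they lie in $(Y)$. Hence $xz\in I+(Y)$, that is, $z\in Z$. This contradicts $m\notin(Z)$.

Distinct monomials $m$ give distinct monomials $xm$. Thus $\mu$ sends a spanning family to a linearly independent family, and is therefore injective. $\square$

**Remark.** Steps (2) and (3), applied to the monomials $xz$, also give
$$Z=Y\cup\{z\in X: xz \text{ is nonstandard}\}.$$
This extends the explicit formula of [EHH, Theorem 1.3(b)] from binomials to all tidy quadrics.

## 3. The exact condition

Quadratic Gröbner bases for all revlex orders do not by themselves imply strong Koszulness with respect to the variables. As noted in [D], a counterexample is $I=(x^2-xy)$. The proof above shows precisely what must be added.

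Recall that the non-leading monomials of each element of a reduced Gröbner basis are standard.

**Theorem 2.** *Suppose that, for every revlex order, the reduced Gröbner basis of $I$ consists of quadrics. The following are equivalent.*

(a) *$S/I$ is strongly Koszul with respect to the variables.*

(b) *For every revlex order and every $g$ in the reduced Gröbner basis, each non-leading monomial of $g$ contains a variable smaller than all variables of $\operatorname{in}(g)$.*

Condition (b) is the straightening axiom for Hodge algebras [DEP], imposed for every total order on $X$.

**Proof.** (b)$\Rightarrow$(a). Repeat the proof of Theorem 1, with $G$ the reduced Gröbner basis for the chosen order. Tidiness was used only to show that, when $\operatorname{in}(g)=xz$, the other monomials of $g$ lie in $(Y)$. Condition (b) gives this directly.

(a)$\Rightarrow$(b). Write $\operatorname{in}(g)=xz$ with $x\le z$, and let $Y$ be the set of variables smaller than $x$. By $(*)$, we have $g\equiv x\ell \pmod{(Y)}$ for a linear form $\ell$ in the variables outside $Y$. Thus $\ell\in(I+(Y)):x$.

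By (a), and because $I$ contains no linear forms, every variable $w$ occurring in $\ell$ satisfies $xw\in I+(Y)$. By step (2), which holds for every homogeneous ideal, $xw$ is nonstandard. Since the basis is reduced, $xw=\operatorname{in}(g)$. Hence all other monomials of $g$ lie in $(Y)$. $\square$

For example, $xy+yz+zx$ satisfies (b): its leading monomial omits the smallest variable, and the other two monomials contain it. The ideal it generates contains no nonzero tidy quadric. So Theorem 2 applies to strictly more ideals than Theorem 1.

## 4. Strongly Koszul algebras with no quadratic Gröbner basis

Call $S/I$ *G-quadratic* if $I$ has a Gröbner basis of quadrics for some linear coordinates and some monomial order. Answering a question in [CDR], D'Alì showed that strongly Koszul algebras need not be G-quadratic [D, Theorem D]. His proof uses universal Gröbner bases, apolarity and the Nullstellensatz, and assumes $\operatorname{char}k\neq2$. We verify his examples directly from their multiplication tables, adding parameters that make them work over every field.

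Take indices modulo $n$. For an integer $s$ and scalars $\lambda_i\in k^\times$, let $R=k[x_0,\dots,x_{n-1}]/I$, where
$$I=\bigl(x_ix_j : j\notin\{i-1,i,i+1\}\bigr)+\bigl(x_i^2-\lambda_i\,x_{i+s}x_{i+s+1} : i\in\mathbb Z/n\bigr).$$
The infinite family in [D, Section 6] has $s=\lfloor (n-1)/2\rfloor$ and all $\lambda_i=1$.

**Theorem 3.** *Let $n\ge5$ and $2\le s\le n-3$. Then $R$ has Hilbert function $(1,n,n)$ and is strongly Koszul with respect to the variables. If $\prod_i\lambda_i\ne(-2)^n$, then $R$ is not G-quadratic.*

Suitable scalars exist over every field. Take all $\lambda_i=1$ unless $(-2)^n=1$ in $k$. In that case $\operatorname{char}k\ne2$, and we change $\lambda_0$ to $-1$.

**Proof.** The relations show that the elements $e_i=x_ix_{i+1}$ form a basis of $R_2$, and that every product of two variables is a scalar multiple of some $e_i$.

*Hilbert function.* Fix $j$, and let $A$ be the set of variables other than $x_{j-1},x_j,x_{j+1}$. Then $x_jA=0$. The residues $i,\ i+s,\ i+s+1$ are distinct, and $i$ is adjacent to neither of the other two. So at least one of them indexes a variable in $A$, and
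$$e_{i+s}=x_{i+s}x_{i+s+1}=\lambda_i^{-1}x_i^2\in AR .$$
Therefore $R_2\subseteq AR$ and $x_jR_2=0$. As $j$ was arbitrary, $R_3=0$.

*Strong Koszulness.* Let $Y$ be a set of variables not containing $x_j$. The proper homogeneous ideal $C=YR:x_j$ contains $AR\supseteq R_2$, so it suffices to show that $C_1$ is spanned by variables.

Multiplication by $x_j$ kills $A$ and sends $x_{j-1},x_j,x_{j+1}$ to nonzero multiples of the distinct basis vectors $e_{j-1},e_{j+s},e_j$. Also $(YR)_2$ is spanned by some of the $e_i$. Hence a linear form lies in $C$ if and only if each variable occurring in it does.

*No nonzero linear form has square zero.* If $\ell=\sum a_ix_i$ and $\ell^2=0$, then comparing coefficients of $e_{i+s}$ gives
$$\lambda_ia_i^2=-2\,a_{i+s}a_{i+s+1}\qquad\text{for all } i .$$
If no $a_i$ were zero, multiplying these equations would give $\prod\lambda_i=(-2)^n$. So the set $\{i:a_i=0\}$ is nonempty. By the equations, this set is closed under subtracting $s$ and $s+1$, which generate $\mathbb Z/n$. Thus $\ell=0$.

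*Conclusion.* We use an obstruction due to Eisenbud, Reeves and Totaro [ERT], and include its proof in the case needed. Suppose that $I$ has a Gröbner basis of quadrics in some coordinates, and let $u$ be the smallest variable. Some power of $u$ lies in $I$, so $u^2$ is the leading monomial of a quadric in $I$. But $u^2$ is the smallest monomial of degree two, so $u^2\in I$. This contradicts the previous paragraph. $\square$

D'Alì's four-variable example is the case $n=4$, $s=1$, $\lambda_i=1$. It needs only one more observation.

**Proposition 4.** *The algebra*
$$R=k[x,y,z,t]/(x^2-yz,\ y^2-zt,\ z^2-tx,\ t^2-xy,\ xz,\ yt)$$
*is strongly Koszul with respect to the variables. It is not G-quadratic if $\operatorname{char}k\notin\{3,5\}$.*

**Proof.** By cyclic symmetry, it suffices to consider $C=YR:x$ with $Y\subseteq\{y,z,t\}$. As above, $C_1$ is spanned by variables. Moreover $z\in C$, and $R/(z)$ is spanned by $1,x,y,t$ and $xy=t^2$. So $C$ is generated by variables if it contains one of $x,y,t$, or if it does not contain $xy$.

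If $Y\neq\varnothing$, the first alternative holds, because $Y\subseteq C$ and $x^2=yz$.

If $Y=\varnothing$, the second holds, because $x^2y\ne0$ in $R$. To see this, take the linear functional on cubic forms that equals $1$ on $x^2y,\ y^2z,\ z^2t,\ t^2x$ and $0$ on all other monomials. It vanishes on cubic multiples of $xz$ and $yt$. It also vanishes on
$$x^3-xyz,\qquad x^2y-y^2z,\qquad x^2z-yz^2,\qquad x^2t-yzt,$$
and hence, by cyclic symmetry, on all cubics in the defining ideal.

Finally, $R$ is Artinian, since the cube of each variable is zero. The last two paragraphs of the proof of Theorem 3 therefore apply whenever $1\ne(-2)^4$ in $k$, that is, whenever $\operatorname{char}k\notin\{3,5\}$. $\square$

## References

[BNTW] E. Berghofer, L. Nicklasson, P. Thompson and T. Westerbäck, *Constructing Koszul filtrations: existence and non-existence for G-quadratic algebras*, arXiv:2602.06490 (2026).

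[CDR] A. Conca, E. De Negri and M. E. Rossi, *Koszul algebras and regularity*, in *Commutative Algebra*, Springer, 2013; arXiv:1211.4324.

[D] A. D'Alì, *On strongly Koszul algebras and tidy Gröbner bases*, arXiv:2512.11778 (2025).

[DEP] C. De Concini, D. Eisenbud and C. Procesi, *Hodge algebras*, Astérisque 91 (1982).

[EHH] V. Ene, J. Herzog and T. Hibi, *Linear flags and Koszul filtrations*, Kyoto J. Math. 55 (2015), 517–530; arXiv:1312.2190.

[ERT] D. Eisenbud, A. Reeves and B. Totaro, *Initial ideals, Veronese subrings, and rates of algebras*, Adv. Math. 109 (1994), 168–187.

[HH] J. Herzog and T. Hibi, *Monomial Ideals*, Graduate Texts in Mathematics 260, Springer, 2011.

[HHR] J. Herzog, T. Hibi and G. Restuccia, *Strongly Koszul algebras*, Math. Scand. 86 (2000), 161–178.

[S] B. Sturmfels, *Gröbner Bases and Convex Polytopes*, University Lecture Series 8, American Mathematical Society, 1996.
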